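\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\bA}{\mathbf{A}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cj}{\mathcal{C}}
\newcommand{\ol}{\overline}

\begin{document}

\title{Gowers norms and regularization on compact abelian groups:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Szegedy's regularity lemma for the Gowers norm $U_{k+1}$ on compact abelian groups, and hence of the general inverse theorem. The structured part is a balanced nilspace-polynomial of degree $k$ and bounded complexity. We obtain higher order characters on an ultra product group from the spectral theorem, and we assemble finitely many of them directly into a finite dimensional nilspace. From nilspace theory the argument needs only the description of a nilspace as an iterated abelian bundle. It uses no cubic couplings, no theory of measurable cocycles and no inverse limit theorem.
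\end{abstract}

\tableofcontents

\section{Introduction}

The uniformity norms were introduced by Gowers \cite{Gow} in his work on Szemer\'edi's theorem. The functions with large norm were described by Green, Tao and Ziegler \cite{GTZ} on intervals of integers, and by Tao and Ziegler \cite{TZ} on vector spaces over a finite field. Szegedy \cite{Sz3} gave a description that is valid on all compact abelian groups. The purpose of this paper is to give a simpler proof of his theorem.

We begin with the definitions. An $m$-dimensional {\bf cube} $c=(x,h)$ in an abelian group $A$ is a map $c(v)=x+v\cdot h$ on $\{0,1\}^m$, where $x\in A$ and $h\in A^m$. We call $x$ its root. Write $|v|=\sum v_i$ and let $\cj$ denote complex conjugation. If $A$ is compact and $f$ is bounded and measurable, then
$$\|f\|_{U_m}^{2^m}=\E_{x,h}\prod_{v\in\{0,1\}^m}\cj^{|v|}f(x+v\cdot h).$$
The scalar product is $(f,g)=\E f\ol g$. A map $\{0,1\}^m\to\{0,1\}^{m'}$ is a cube morphism if each of its coordinates has one of the forms $0$, $1$, $v_i$, $1-v_i$.

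\begin{definition}[Nilspaces \cite{ACS}]
A compact nilspace is a compact metrizable space $N$ with closed sets of cubes $C^m(N)\subseteq N^{\{0,1\}^m}$, $m\geq0$, satisfying three axioms.
\begin{enumerate}
\item {\bf(Composition)} A cube composed with a cube morphism is a cube.
\item {\bf(Ergodicity)} Every map $\{0,1\}\to N$ is a cube.
\item {\bf(Gluing)} A map on $\{0,1\}^m\setminus\{1^m\}$ whose restrictions to the $(m-1)$-faces through $0^m$ are cubes extends to a cube.
\end{enumerate}
It is {\bf $k$-step} if this extension is unique for $m=k+1$. A {\bf morphism} is a map that takes cubes to cubes.
\end{definition}

A $k$-step compact nilspace has compact abelian structure groups $Z_1,\dots,Z_k$, and each $C^m(N)$ has a Haar measure (see Section \ref{s:nil}). The nilspace is {\bf finite dimensional} if the $Z_j$ are Lie groups. There are countably many such nilspaces up to isomorphism \cite[Theorem 2.6.1]{C2}. We fix an enumeration of them and call the index of $N$ its {\bf complexity}. We also fix a compatible metric on each $N$, and a metric for the weak convergence of probability measures on each $C^m(N)$. The proof works for all such choices.

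\begin{definition}[Nilspace-polynomials \cite{Sz3}]
Let $N$ be a finite dimensional $k$-step compact nilspace. A continuous morphism $\phi:A\to N$ is {\bf $b$-balanced} if, for all $j\leq 1/b$, the image under $\phi$ of a random $j$-cube has distribution within $b$ of the Haar measure on $C^j(N)$. A $b$-balanced {\bf nilspace-polynomial} of degree $k$ and complexity at most $m$ is a function $g\circ\phi$, where $\phi$ is such a morphism, $N$ has complexity at most $m$, and $g:N\to\mathbb{C}$ is $m$-Lipschitz with $|g|\leq1$.
\end{definition}

\begin{theorem}[Regularization]\label{reg}
Let $k\geq1$, $\epsilon>0$ and $F:\mathbb{R}^+\times\mathbb{N}\to\mathbb{R}^+$. There is $m_0$ with the following property. For every compact abelian group $A$ and every measurable $f:A\to\mathbb{C}$ with $|f|\leq1$, there are $m\leq m_0$ and a decomposition $f=f_s+f_e+f_r$ such that
\begin{enumerate}
\item $f_s$ is an $F(\epsilon,m)$-balanced nilspace-polynomial of degree $k$ and complexity at most $m$;
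\item $\|f_e\|_1\leq\epsilon$;
\item $\|f_r\|_{U_{k+1}}\leq F(\epsilon,m)$, \ $|(f_r,f_s)|+|(f_r,f_e)|\leq F(\epsilon,m)$ \ and \ $|f_r|\leq\operatorname{diam}f(A)$;
\item $\bigl|\,\|f_s+f_e\|_{U_{k+1}}-\|f\|_{U_{k+1}}\bigr|\leq F(\epsilon,m)$.
\end{enumerate}
\end{theorem}

This is Theorem 1 of \cite{Sz3}, with one constant corrected. Our third item gives $|f_r|\leq2$ in general, and $|f_r|\leq1$ when $0\leq f\leq1$. The bound $|f_r|\leq1$ is stated for all $f$ in \cite{Sz3,Sz4,CS2}, but in that generality it is false. Section \ref{s:ex} gives a counterexample.

\begin{theorem}[Inverse theorem]\label{inv}
For $k\geq1$ and $\epsilon>0$ there is $m_0$ with the following property. If $f$ is a measurable function on a compact abelian group with $|f|\leq1$ and $\|f\|_{U_{k+1}}\geq\epsilon$, then $(f,g)\geq\epsilon^{2^k}/2$ for some nilspace-polynomial $g$ of degree $k$ and complexity at most $m_0$.
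\end{theorem}

We know of three earlier proofs. The one in \cite{Sz3} rests on the theory of higher order characters in \cite{Sz1,Sz2}, which passes through relatively separable $\sigma$-algebras and Mackey groups. It also takes three results from \cite{ACS}: measurable cocycles define compact nilspaces, compact nilspaces are inverse limits of finite dimensional ones, and approximate morphisms can be corrected. Szegedy's second proof \cite{Sz4} replaces \cite{Sz1,Sz2} by a long direct analysis of the ultra product group, and still relies on \cite{ACS}. Candela and Szegedy \cite{CS2} deduce the theorem from their structure theory of cubic couplings \cite{CS1}, the inverse limit theorem and a stability theorem. Their proof also covers functions on nilmanifolds, which we do not treat. It is their version of Theorem \ref{inv} that is used in the recent solution of the Jamneshan--Tao conjecture \cite{CGS2}.

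The proof below quotes none of these results. Like them it works on an ultra product group $\bA$, which has a $\sigma$-algebra $\F_k$ of structured sets for each $k$. We call a measurable map $\phi:\bA\to N$ into a compact nilspace a {\bf nilspace factor} if, for every $m$, it takes a random $m$-cube to a Haar distributed element of $C^m(N)$. The central statement is the following.

\begin{theorem}[Finite dimensional factors]\label{ult}
Let $k\geq0$ and $\eta>0$, and let $f_1,\dots,f_r$ be bounded $\F_k$-measurable functions on $\bA$. There is an $\F_k$-measurable nilspace factor $\phi:\bA\to N$, with $N$ finite dimensional and $k$-step, such that $\|f_i-\E(f_i|\phi)\|_1\leq\eta$ for all $i$.
\end{theorem}

Three points account for the simplification.

\medskip
\noindent{1.)~}{\it Characters come from a minimal eigenspace.} Computing one Gowers inner product along two different edges of the cube shows that this eigenspace is a line (Section \ref{s:char}).

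\noindent{2.)~}{\it All conditional expectations are computed by one lemma.} It removes the vertices of a cube one at a time, and its output is automatically continuous (Section \ref{s:avg}).

\noindent{3.)~}{\it Every nilspace in the proof is finite dimensional.} We perturb the characters so that their cocycles live on the factor already constructed. The next nilspace is then the support of a measure (Sections \ref{s:desc} and \ref{s:ext}).
\medskip

Much of the framework is borrowed. The route from characters through cocycles to nilspaces, the coordinates in Section \ref{s:ext} and the invariance computation there come from \cite{Sz3}. The algebra of kernels in Section \ref{s:char} is a variant of the higher order group algebra of \cite{Sz1}; see also \cite{CGS1}. The comparison of two edges is modelled on Host and Kra's proof that their factors are abelian extensions of one another \cite{HK}. Lemma \ref{elim} is related to the conditional independence of simplicial sets in \cite{CS1}. Three-cubes, and the idea of making a cocycle uniformly small and then averaging it, are from \cite{ACS}. Section \ref{s:lift} is a short proof of the case that we need of the stability theorems in \cite{ACS,CS2}.

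\subsection{An example concerning the random part}\label{s:ex}

We show that Theorem \ref{reg} fails with $|f_r|\leq1$ if $\epsilon<1/12$ and $F\equiv\epsilon$. The example is not used later. For each prime $p$ choose $f_p:\mathbb{Z}/p\to\{\pm1\}$ so that $\|f_p-\frac12\|_{U_{k+1}}\to0$; independent random signs with mean $\frac12$ will do. Suppose that these functions have decompositions with $m\leq m_0$ and $|f_r|\leq1$, and pass to the ultra limit (Section \ref{s:up}).

Then $f_s=g\circ\phi$, where $g$ is continuous and $\phi$ is a morphism into a $k$-step compact nilspace. So the value of $f_s$ at the root of a $(k+1)$-cube is a continuous function of the values of $\phi$ at the other vertices. Approximating this function by sums of products and applying the Gowers--Cauchy--Schwarz inequality gives $(f-\frac12,f_s)=0$. Hence $B=\{f=-1\}$ satisfies $\E1_Bf_s=\frac14\E f_s$. On $B$ we have $\operatorname{Re}(f_s+f_e)\leq0$, and therefore $\frac14\operatorname{Re}\E f_s\leq\epsilon$. But $\operatorname{Re}\E f_s\geq\frac12-\|f_e\|_1-|\E f_r|\geq\frac12-2\epsilon$. This forces $\epsilon\geq1/12$.

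\section{Finite dimensional nilspace factors}

Throughout this section $n=k+1$. We write $\phi c$ for $\phi\circ c$.

\subsection{Abelian bundles and the three-cube identity}\label{s:nil}

Let $Z$ be an abelian group. For $z:\{0,1\}^n\to Z$ put $\partial z=\sum_v(-1)^{|v|}z(v)$. Let $C^m(\D_k(Z))$ be the group of maps $\{0,1\}^m\to Z$ on which $\partial$ vanishes along every $n$-dimensional face. By M\"obius inversion, this group is generated by the maps $z\cdot1_{\{v\geq w\}}$ with $z\in Z$ and $|w|\leq k$. It contains all maps when $m\leq k$.

The only structural fact about nilspaces that we use is the following; see \cite{ACS}, \cite[Theorem 3.2.19]{C1} and \cite[Proposition 2.1.9]{C2}. A $0$-step nilspace is a point.

\medskip
\noindent{\bf Bundle description.} {\it Let $k\geq1$, and let $N$ be a compact metrizable space with closed cube sets satisfying the composition and ergodicity axioms. Then $N$ is a $k$-step nilspace if and only if the following holds. A compact abelian group $Z_k$ acts freely and continuously on $N$, the quotient is a $(k-1)$-step compact nilspace $N_{k-1}$, and each map $C^m(N)\to C^m(N_{k-1})$ is onto, with the orbits of $C^m(\D_k(Z_k))$ as its fibres.}
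\medskip

Iterating gives a tower $N=N_k\to N_{k-1}\to\dots\to N_0$ with structure groups $Z_k,\dots,Z_1$. The {\bf Haar measure} on $C^m(N)$ is the unique probability measure that is invariant under $C^m(\D_k(Z_k))$ and projects to the Haar measure on $C^m(N_{k-1})$. By induction it has full support.

Let $A$ be an abelian group. For $g:A\to Z$ and an $n$-cube $c$ in $A$, put $\partial g(c)=\partial(g\circ c)$. For functions into the unit circle $S^1\subset\mathbb{C}$ this reads $\partial g(c)=\prod_v\cj^{|v|}g(c(v))$.

The following notation will be used repeatedly. Given a $2n$-cube $t=(x,h,h')$ with $h,h'\in A^n$, we write
$$c=(x,h),\qquad c'=(x,h'),\qquad c_w=\bigl(c(w),\,(h_i'-w_ih_i)_{i\leq n}\bigr)\quad\text{for }w\in\{0,1\}^n.$$
Thus $c_0=c'$, and $c_w=t\circ\alpha_w$ for the cube morphism $\alpha_w(v)=((w_i(1-v_i))_{i\leq n},v)$. If $v_i=1$ then $\alpha_w(v)$ does not depend on $w_i$. So every $z:\{0,1\}^{2n}\to Z$ satisfies $\partial(z(\cdot,0))=\sum_w(-1)^{|w|}\partial(z\circ\alpha_w)$. In particular every $\sigma=\partial g$ satisfies the {\bf three-cube identity}
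\begin{equation}\label{tri}
\sigma(c)=\sum_{w\in\{0,1\}^n}(-1)^{|w|}\sigma(c_w).
\end{equation}
When $A$ is a compact group or an ultra product of such groups, we also have two evident facts.
\begin{enumerate}
\item[(T1)] If $c$ is fixed and $h'$ is random, then $c_w$ is uniform among the cubes with root $c(w)$.
\item[(T2)] If $x$ is fixed, $h,h'$ are random and $w\neq0$, then $c_w$ is uniform among all $n$-cubes.
\end{enumerate}

\subsection{Ultra products}\label{s:up}

Fix a non-principal ultra filter $\omega$ and compact metrizable abelian groups $A_i$, and let $\bA=\prod_\omega A_i$. Each power $\bA^m$ carries the Loeb measure obtained from the Haar measures on $A_i^m$. We use its standard properties \cite{Cut}.
\begin{itemize}
\item An ultra limit of Borel maps from $A_i^m$ to a compact metric space is measurable, and every measurable map into such a space is a.e.\ equal to one of these.
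\item Integrals of uniformly bounded functions commute with ultra limits.
\item Ultra limits of measure preserving maps, such as shifts, preserve the measure.
\item Fubini's theorem holds on $\bA^{m+m'}$.
\end{itemize}
All $\sigma$-algebras are taken modulo null sets. Testing against functions orthogonal to $L^2(\mathcal G)$ gives the following consequence of Fubini's theorem.
\begin{enumerate}
\item[(A)] If $B(x,s)$ is bounded and measurable, and $B(\cdot,s)$ is $\mathcal G$-measurable for a.e.\ $s$, then $\E_sB(\cdot,s)$ is $\mathcal G$-measurable.
\end{enumerate}

Put $T^hf(x)=f(x+h)$ and $\Delta_hf=f\,\ol{T^hf}$. The usual Cauchy--Schwarz arguments \cite[Chapter 11]{TV} apply on $\bA$. They show that $\|\cdot\|_{U_m}$ is a seminorm which increases with $m$, that $\|f\|_{U_{m+1}}^{2^{m+1}}=\E_h\|\Delta_hf\|_{U_m}^{2^m}$, and that the Gowers--Cauchy--Schwarz inequality holds:
\begin{equation}\label{gcs}
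\Bigl|\E_{x,h}\prod_{v\in\{0,1\}^m}\cj^{|v|}f_v(x+v\cdot h)\Bigr|\leq\prod_v\|f_v\|_{U_m}.
\end{equation}
They also show that if $|b_i|\leq1$ and $b_i$ does not depend on $h_i$, then
\begin{equation}\label{box}
\Bigl|\E_{h\in\bA^j}\,f(x+h_1+\dots+h_j)\prod_{i=1}^jb_i(h)\Bigr|\leq\|f\|_{U_j}.
\end{equation}

\subsection{Higher order characters}\label{s:char}

\begin{definition}
Let $\F_0$ be the trivial $\sigma$-algebra. For $k\geq1$, a {\bf $k$-th order character} is a measurable $\chi:\bA\to S^1$ such that $\Delta_h\chi$ is $\F_{k-1}$-measurable for every $h\in\bA$. Let $\F_k$ be the $\sigma$-algebra generated by these characters.
\end{definition}

By induction each $\F_k$ is shift invariant. The $k$-th order characters form a group, so they span a dense subspace of $L^2(\F_k)$. This group contains all $\F_{k-1}$-measurable functions into $S^1$, so $\F_{k-1}\subseteq\F_k$. Its quotient by the subgroup of these functions is the {\bf $k$-th order dual group} $\hat\bA_k$.

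\begin{proposition}\label{char}
A bounded function $f$ has $\|f\|_{U_{k+1}}=0$ if and only if $\E(f|\F_k)=0$.
\end{proposition}

\begin{proof}
The case $k=0$ is clear. Let $k\geq1$ and assume the statement for $k-1$.

\medskip\noindent{\it An algebra of kernels.}
Let $\K$ be the space of bounded measurable $K:\bA^2\to\mathbb{C}$ such that $x\mapsto K(x,x+h)$ is $\F_{k-1}$-measurable for a.e.\ $h$. It is closed under uniform limits and, by shift invariance, under $K^*(x,y)=\ol{K(y,x)}$. By (A) it is closed under composition, since
$$(KK')(x,x+h)=\E_sK(x,x+s)K'(x+s,x+h).$$
The operator $Kg(x)=\E_yK(x,y)g(y)$ maps $L^2$ into $L^\infty$. It is Hilbert--Schmidt by Bessel's inequality.

Suppose that $g$ is bounded and $\|g\|_{U_n}=0$. Then $\|\Delta_hg\|_{U_k}=0$ for a.e.\ $h$, so by induction
\begin{equation}\label{vanish}
(g,Kg)=\E_h\E_x\,\Delta_hg(x)\ol{K(x,x+h)}=0\qquad\text{for all }K\in\K.
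\end{equation}
Taking $K(x,y)=\chi(x)\ol{\chi(y)}$ shows that $g$ is orthogonal to every $k$-th order character. This proves one direction.

Let $\Lambda$ be the average on the left of (\ref{gcs}), with $m=n$, and let $w$ be a neighbour of $0$ in $\{0,1\}^n$. We claim that
\begin{equation}\label{edge}
\Lambda=(f_0,Kf_w)\quad\text{for some $K\in\K$ that depends only on the $f_v$ with $v\neq0,w$.}
\end{equation}
Say that $w=(1,0,\dots,0)$. Averaging over $h_2,\dots,h_n$ gives $\Lambda=\E_{x,h_1}f_0(x)\ol{f_w(x+h_1)}D_{h_1}(x)$. Here $D_{h_1}(x)$ is an average, over the $k$-cubes with root $x$, of a product of bounded functions of the other vertices. By (\ref{gcs}) it is orthogonal to every bounded function whose $U_k$ seminorm is zero. By induction $D_{h_1}-\E(D_{h_1}|\F_{k-1})$ is such a function, so $D_{h_1}$ is $\F_{k-1}$-measurable. Now take $K(x,y)=\ol{D_{y-x}(x)}$.

\medskip\noindent{\it A minimal eigenspace.}
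Call a finite dimensional space $V\subset L^\infty$ admissible if its projection kernel $P(x,y)=\sum_ie_i(x)\ol{e_i(y)}$ lies in $\K$, where $(e_i)$ is an orthonormal basis of $V$. If $K=K^*\in\K$, then the eigenspace of any eigenvalue $\lambda\neq0$ is admissible. To see this, choose polynomials $p_j$ that converge to $1_{\{\lambda\}}$ uniformly on the spectrum of $K$. The kernel $Kp_j(K)K\in\K$ has the value $(p_j(K)K(\cdot,y),K(\cdot,x))$ at $(x,y)$. These values converge to $\lambda^2P(x,y)$ uniformly outside a null set.

Now suppose that $\|f\|_{U_n}>0$. By (\ref{edge}) we have $(f,Kf)>0$ for some $K\in\K$, and we may replace $K$ by $(K+K^*)/2$. By the spectral theorem, some admissible space is not orthogonal to $f$. Let $V$ be such a space of least dimension, with projection $P$.

If $K=K^*\in\K$ and $\tau>\|K\|_\infty$, then the eigenspaces of $PKP+\tau P$ with non-zero eigenvalues are admissible and span $V$. One of them is not orthogonal to $f$, so it equals $V$. Thus $PKP$ is a multiple of $P$, and by linearity this holds for every $K\in\K$.

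We claim that $\dim V=1$. Otherwise let $a,b\in V$ be orthonormal, and let $w,w'$ be two different neighbours of $0$; these exist because $n\geq2$. Evaluate $\Lambda$ with $b$ at the vertices $0$ and $w$, and with $a$ at all other vertices. Applying (\ref{edge}) to the edge $\{0,w\}$ gives
$$\Lambda=(b,Kb)=(a,Ka)=\|a\|_{U_n}^{2^n}.$$
This is positive by (\ref{vanish}), because $(a,Pa)=1$. Applying (\ref{edge}) to the edge $\{0,w'\}$ gives $\Lambda=(b,K'a)=0$, a contradiction.

\medskip\noindent{\it From the eigenvector to a character.}
We have found a bounded $e$ with $(f,e)\neq0$ such that $\Delta_he$ is $\F_{k-1}$-measurable for a.e.\ $h$. By (A), the function $|e|=\E_h|\Delta_he|/\|e\|_1$ is $\F_{k-1}$-measurable. Put $S=\{e\neq0\}$, and let $e_0$ be $e/|e|$ on $S$ and $0$ elsewhere.

Countably many shifts $S-s_j$, with $s_1=0$, cover almost all of $\bA$. They can be chosen greedily, since a random shift of $S$ covers on average a proportion $\mu(S)$ of any given set. Disjointify them to get $\F_{k-1}$-measurable sets $S_j\subseteq S-s_j$ with $S_1=S$. Then $\chi=\sum_j1_{S_j}T^{s_j}e_0$ has modulus $1$, and
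$$\Delta_h\chi=\sum_{j,l}1_{S_j}\cdot T^h1_{S_l}\cdot T^{s_j}\Delta_{h+s_l-s_j}e_0$$
is $\F_{k-1}$-measurable for a.e.\ $h$. The set of $h$ with this property is a subgroup, so it is all of $\bA$. Hence $\chi$ is a $k$-th order character and $e=|e|\chi$ is $\F_k$-measurable. Therefore $\E(f|\F_k)\neq0$.
\end{proof}

Let $\F_{k-1}^\square$ be the $\sigma$-algebra on the group $\bA^{1+n}$ of $n$-cubes generated by the functions $c\mapsto f(c(v))$, where $f$ is $\F_{k-1}$-measurable and $v\in\{0,1\}^n$. Sums of products of such functions are dense in $L^2(\F_{k-1}^\square)$. So (A) gives the following.
\begin{enumerate}
\item[(B)] If $B$ is bounded and $\F_{k-1}^\square$-measurable, then $x\mapsto\E_hB(x,h)$ is $\F_{k-1}$-measurable.
\end{enumerate}

\begin{lemma}\label{dich}
Let $\chi$ be a $k$-th order character. Then $\chi$ is either $\F_{k-1}$-measurable or satisfies $\E(\chi|\F_{k-1})=0$. Moreover $\partial\chi$ is $\F_{k-1}^\square$-measurable.
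\end{lemma}

\begin{proof}
Let $\mathcal G$ be a shift invariant $\sigma$-algebra on $\bA^m$. Suppose that $|u|=1$ and that every $\Delta_su$ is $\mathcal G$-measurable. Then $T^s\E(u|\mathcal G)=\ol{\Delta_su}\,\E(u|\mathcal G)$. So $\ol u\,\E(u|\mathcal G)$ is invariant under all shifts, and it is constant by Fubini's theorem. Hence either $u$ is $\mathcal G$-measurable or $\E(u|\mathcal G)=0$.

Apply this to $\chi$ with $\mathcal G=\F_{k-1}$, and to $\partial\chi$ with $\mathcal G=\F_{k-1}^\square$. In the second case the conditional expectation is not zero, because $\E\,\partial\chi=\|\chi\|_{U_n}^{2^n}>0$ by Proposition \ref{char}.
\end{proof}

\subsection{Averaging on nilspace factors}\label{s:avg}

Fix a nilspace factor $\phi:\bA\to N$, where $N$ is $s$-step. A set $Q\subseteq\{0,1\}^m$ is a down-set if $v\leq w\in Q$ implies $v\in Q$. Continuous functions on closed subsets are extended by Tietze's theorem, without increasing the supremum norm, whenever this is convenient.

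\begin{lemma}[Removing vertices]\label{elim}
Let $Q\subseteq\{0,1\}^m$ be a non-empty down-set and let $H$ be continuous on $N^{\{0,1\}^m}$. There is a continuous $H_Q$ on $N^Q$ with $\|H_Q\|_\infty\leq\|H\|_\infty$ such that
$$\E_{c}\,H(\phi c)\,b(c)=\E_{c}\,H_Q(\phi c|_Q)\,b(c)$$
for every product $b=\prod_{w\in Q}b_w$, where $b_w$ is a bounded measurable function of $x$ and of those $h_i$ with $w_i=1$. Here $c=(x,h)$ is a random $m$-cube.
\end{lemma}

\begin{proof}
It suffices to take a down-set $P\supsetneq Q$, a maximal element $v$ of $P$ outside $Q$, and a continuous $H$ on $N^P$, and to replace $H$ by a continuous function on $N^{P\setminus\{v\}}$. Put $j=|v|\geq1$, and put $N_i=N$ for $i>s$.

For $y\in N$, averaging successively over $Z_s,\dots,Z_j$ defines a probability measure $\kappa_y$ on the fibre of $N\to N_{j-1}$ through $y$. It depends only on the fibre, and it is weakly continuous in $y$. For continuous $f$ on $N$ put $\tilde f(y)=\int f\,d\kappa_y$. Then
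\begin{equation}\label{unif}
\|(f-\tilde f)\circ\phi\|_{U_j}=0.
\end{equation}
Indeed, $f-\tilde f$ is a sum, over $j\leq i\leq s$, of functions on $N_i$ that have mean zero on every $Z_i$-orbit. The Haar measure on $C^j(N_i)$ is invariant under the action of $Z_i$ at a single vertex. So each summand has seminorm zero.

Let $q\in C^m(N)$. Since $N_{j-1}$ is $(j-1)$-step, the image of $q(v)$ in $N_{j-1}$ is determined by the values $q(w)$ with $w<v$. Therefore
$$H'(q|_{P\setminus\{v\}})=\int H(q|_{P\setminus\{v\}},y)\,d\kappa_{q(v)}(y)$$
is a well defined function on the compact set of restrictions of cubes, and it is continuous. The map $H\mapsto H'$ is linear and does not increase the supremum norm.

It remains to show that $H$ and $H'$ have the same integral against $b$. By the Stone--Weierstrass theorem we may assume that $H(y)=\prod_{w\in P}f_w(y_w)$. Then $H'$ is obtained by replacing $f_v$ with $\tilde f_v$. Fix $x$ and the $h_i$ with $v_i=0$. No $w\in P\setminus\{v\}$ satisfies $w\geq v$, so every other factor, including each $b_w$, is independent of one of the $j$ remaining variables. The difference of the two integrals vanishes by (\ref{box}) and (\ref{unif}).
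\end{proof}

\begin{corollary}\label{avg}
Let $t=(x,h,h')$ with $h\in\bA^m$, $h'\in\bA^{m'}$ and $m\geq0$, and let $c=(x,h)$. If $H$ is continuous, then $\E_{h'}H(\phi t)$ is a.e.\ equal to a continuous function of $\phi c$, bounded by $\|H\|_\infty$. If $H$ is bounded and Borel, then it is a.e.\ equal to a Borel function of $\phi c$.
\end{corollary}

\begin{proof}
Apply Lemma \ref{elim} to the face $Q=\{0,1\}^m\times\{0\}$, for which $b$ is an arbitrary function of $c$. The Borel case follows by approximation in $L^1$ of the Haar measure.
\end{proof}

The next lemma turns an estimate on average into one that is uniform in the root. Here and in Section \ref{s:desc}, implied constants depend only on $k$, and $\rho\circ\phi$ denotes the function $c\mapsto\rho(\phi c)$.

\begin{lemma}\label{ker}
Let $\chi:\bA\to S^1$ be measurable and let $\epsilon>0$. Suppose that $\|\partial\chi-\rho\circ\phi\|_1\leq\epsilon$ for a Borel function $\rho$ on $C^n(N)$ with $|\rho|\leq1$. Then there is a continuous $K$ on $C^n(N)^2$ with $|K|\leq1$ such that
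$$\E_{h,h'}\bigl|\partial\chi(c)\ol{\partial\chi(c')}-K(\phi c,\phi c')\bigr|=O(\sqrt\epsilon)\qquad\text{for a.e.\ }x.$$
\end{lemma}

\begin{proof}
At the cost of doubling $\epsilon$ we may take $\rho$ continuous. Put
$$U=\partial\chi(c)\ol{\partial\chi(c')},\qquad H(\phi t)=\prod_{w\neq0}\cj^{|w|}\rho(\phi c_w).$$
By (\ref{tri}) and (T2), $\E_{h,h'}|U-H(\phi t)|=O(\epsilon)$ for a.e.\ $x$. Let $Q$ be the union of the two faces of $t$ that carry $c$ and $c'$, and write $K(\phi c,\phi c')=H_Q(\phi t|_Q)$. In Lemma \ref{elim} we may take $b$ to be $\ol U$ times any bounded function of $x$. Hence, for a.e.\ $x$,
$$\E_{h,h'}\ol UK=\E_{h,h'}\ol UH=1+O(\epsilon).$$
Since $|U-K|^2\leq2\operatorname{Re}(1-\ol UK)$, the result follows by Cauchy--Schwarz.
\end{proof}

\subsection{Moving a cocycle onto a factor}\label{s:desc}

\begin{proposition}\label{desc}
Let $\phi:\bA\to N$ be an $\F_{k-1}$-measurable nilspace factor, let $Z$ be a closed subgroup of $S^1$, and let $\chi$ be a $k$-th order character with values in $Z$. Suppose that $\|\partial\chi-\rho\circ\phi\|_1\leq\epsilon$, where $\rho$ is Borel, $|\rho|\leq1$, and $\epsilon>0$ is small enough in terms of $k$ and $Z$. Then there is an $\F_{k-1}$-measurable $g:\bA\to Z$ with $\|g-1\|_1=O(\sqrt\epsilon)$ such that $\partial(\chi\ol g)(c)$ is a.e.\ a Borel function of $\phi c$.
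\end{proposition}

\begin{proof}
Put $\delta=\sqrt\epsilon$. For $z\in\mathbb{C}$ let $[z]$ be a nearest point of $Z$, chosen in a Borel way. Then $|[z]-z'|\leq2|z-z'|$ for all $z'\in Z$.

\medskip\noindent{\it Step 1: an estimate at almost every root.}
Take $K$ from Lemma \ref{ker}. Let $(q_j)$ be a dense sequence in $C^n(N)$ and put $b_j(q)=[K(q,q_j)]$. For a.e.\ $x$, fix a value of $h'$ for which the average over $h$ in Lemma \ref{ker} is $O(\delta)$, and choose $q_j$ close to $\phi c'$. With $\lambda=\ol{\partial\chi(c')}\in Z$, this gives $\E_h|\lambda\,\partial\chi(c)-b_j(\phi c)|=O(\delta)$. By Lemma \ref{ker} again, there is a constant $C=C(k)$ such that for a.e.\ $x$ some $j$ satisfies
$$\E_{h,h'}\bigl|K(\phi c,\phi c')-b_j(\phi c)\ol{b_j(\phi c')}\bigr|\leq C\delta.$$
By Corollary \ref{avg} the left side is a Borel function of $\phi(x)$. So the least such $j$ is a Borel function $j(\phi(x))$. Put
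$$b(q)=b_{j(q(0))}(q),\qquad\theta(c)=\partial\chi(c)\ol{b(\phi c)}.$$
Then $\E_{h,h'}|\theta(c)-\theta(c')|=O(\delta)$ for a.e.\ $x$. Hence $g_1(x)=[\E_h\theta(x,h)]$ satisfies
\begin{equation}\label{conc}
\E_h|\theta(x,h)-g_1(x)|=O(\delta)\qquad\text{for a.e.\ }x.
\end{equation}
By Lemma \ref{dich} and (B), $g_1$ is $\F_{k-1}$-measurable.

\medskip\noindent{\it Step 2: an estimate at almost every cube.}
Put $\chi_1=\chi\ol{g_1}$ and $B(\phi t)=\prod_w\cj^{|w|}b(\phi c_w)$. By (\ref{tri}) we have $\partial\chi(c)=B(\phi t)\prod_w\cj^{|w|}\theta(c_w)$. So (T1) and (\ref{conc}) give $\E_{h'}|\partial\chi_1(c)-B(\phi t)|=O(\delta)$ for a.e.\ $c$. By Corollary \ref{avg} we can write $[\E_{h'}B(\phi t)]=\rho_1(\phi c)$. Then
$$\partial\chi_1(c)=\rho_1(\phi c)\,e^{i\sigma(c)},\qquad\text{where $\sigma$ is real and }\|\sigma\|_\infty=O(\delta).$$
Note that $\sigma$ is $\F_{k-1}^\square$-measurable. If $Z$ is finite, then $\sigma=0$ because $\delta$ is small.

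\medskip\noindent{\it Step 3: removing the error.}
Consider the real quantity $\sigma(c)-\sum_w(-1)^{|w|}\sigma(c_w)$. Since $\partial\chi_1$ satisfies (\ref{tri}), this quantity is an argument of $\ol{\rho_1(\phi c)}\prod_w\cj^{|w|}\rho_1(\phi c_w)$. It is $O(\delta)$, so it is the principal argument, and is therefore a Borel function of $\phi t$.

Put $\tau(x)=\E_h\sigma(x,h)$ and average over $h'$. By (T1) and Corollary \ref{avg}, $\sigma-\partial\tau$ is a Borel function of $\phi c$. Hence so is $\partial(\chi_1e^{-i\tau})=(\rho_1\circ\phi)\,e^{i(\sigma-\partial\tau)}$. The function $e^{i\tau}$ takes values in $Z$, is $\F_{k-1}$-measurable by (B), and is uniformly within $O(\delta)$ of $1$.

Finally, $\E_h\theta(x,h)$ is within $\epsilon$ in $L^1$ of $\E_h(\rho\ol b)(\phi c)$, which is a Borel function of $\phi(x)$. Rounding that function gives a Borel $a:N\to Z$ with $\|g_1-a\circ\phi\|_1=O(\delta)$. The function $g=g_1e^{i\tau}\,\ol{a\circ\phi}$ has the required properties.
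\end{proof}

\subsection{Extending a factor}\label{s:ext}

\begin{proposition}\label{ext}
Let $\phi:\bA\to N$ be an $\F_{k-1}$-measurable nilspace factor with $N$ $(k-1)$-step. Let $Z$ be a compact abelian Lie group and let $\chi:\bA\to Z$ be measurable. Suppose that for each $\gamma\in\hat Z$ the function $\chi_\gamma=\gamma\circ\chi$ has the following properties:
\begin{enumerate}
\item it is a $k$-th order character, and is not $\F_{k-1}$-measurable unless $\gamma=0$;
\item $\partial\chi_\gamma(c)$ is a.e.\ a Borel function of $\phi c$.
\end{enumerate}
Then there is a $k$-step nilspace factor $\Psi:\bA\to M$, with $M_{k-1}=N$ and $k$-th structure group $Z$, that generates the same $\sigma$-algebra as $(\phi,\chi)$.
\end{proposition}

\begin{proof}
Put $u_\gamma(c)=\partial\chi_\gamma(c)\ol{\chi_\gamma(c(0))}$. Fix a countable dense subset of the unit ball of continuous functions on $C^n(N)$, closed under conjugation. For $H$ in this set and $\gamma\in\hat Z$, define
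\begin{equation}\label{coord}
\psi_{\gamma,H}(x)=\E_h\,\ol{u_\gamma(c)}H(\phi c)=\chi_\gamma(x)\,a_{\gamma,H}(\phi(x)).
\end{equation}
Here the second equality holds a.e., with $a_{\gamma,H}$ Borel and bounded by $1$, by Corollary \ref{avg}. We call $\psi_{\gamma,H}$ a {\bf coordinate of frequency $\gamma$}. Its conjugate is a coordinate of frequency $-\gamma$.

Let $Y$ be the product of $N$ with one closed unit disc for each pair $(\gamma,H)$. Let $z\in Z$ act on $Y$ by multiplying the $(\gamma,H)$ entry by $\gamma(z)$. Define $\Psi=(\phi,(\psi_{\gamma,H})):\bA\to Y$. Let $\nu_m$ be the distribution of $\Psi c$ for a random $m$-cube $c$, and put
$$M=\operatorname{supp}\nu_0,\qquad C^m(M)=\operatorname{supp}\nu_m.$$
We regard the coordinates also as continuous functions on $M$. The projection $C^m(M)\to C^m(N)$ is onto, because the Haar measure has full support.

\medskip\noindent{\bf Claim I.} {\it The composition and ergodicity axioms hold in $M$.}

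\medskip
Ergodicity holds because $\nu_1=\nu_0\times\nu_0$. Composition with an injective cube morphism takes a uniform cube of $\bA$ to a uniform cube, so it maps supports into supports. Every cube morphism is a coordinate projection followed by an injective morphism. So it remains to check that $(q,q)\in C^{m+1}(M)$ whenever $q\in C^m(M)$. Let $W$ be a neighbourhood of $q$, and let $p(h)$ be the probability, over $x$, that the cube $(x,h)$ is mapped into $W$. Then $\nu_{m+1}(W\times W)=\E_hp(h)^2\geq\nu_m(W)^2>0$.

\medskip\noindent{\bf Claim II.} {\it The measure $\nu_m$ is invariant under $C^m(\D_k(Z))$.}

\medskip
By (\ref{coord}), $\Psi$ is a $Z$-equivariant Borel function of $(\phi,\chi)$. So it is enough to prove invariance for the distribution of $(\phi c,\chi c)$. This distribution is determined by the integrals
$$I=\E_{c}\prod_v f_v(\phi(c(v)))\,\chi_{\gamma_v}(c(v)),$$
where the $f_v$ are continuous and $\gamma_v\in\hat Z$. A generator $z\cdot1_{\{v\geq w\}}$ with $|w|\leq k$ multiplies $I$ by $\gamma(z)$, where $\gamma=\sum_{v\geq w}\gamma_v$. We must show that $I=0$ when $\gamma\neq0$.

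Fix the $h_i$ with $w_i=0$. The factors with $v\geq w$ multiply to $f(x+w\cdot h)$, where $f$ is $\chi_\gamma$ times a bounded $\F_{k-1}$-measurable function. By Lemma \ref{dich} we have $\E(f|\F_{k-1})=0$, so $\|f\|_{U_k}=0$ by Proposition \ref{char}. If $w=0$ there are no other factors, and $\E f=0$. If $w\neq0$, every other factor is independent of some $h_i$ with $w_i=1$, and (\ref{box}) applies with $j=|w|\leq k$. In both cases $I=0$.

\medskip\noindent{\bf Claim III.} {\it The coordinates have the following properties.
\begin{enumerate}
\item[(a)] If the frequencies of $\psi_1,\dots,\psi_l$ add up to $0$, then $\psi_1\cdots\psi_l$ is constant on each fibre of $M\to N$.
\item[(b)] If the $\psi_w$, $w\in\{0,1\}^n$, have a common frequency, then $\prod_w\cj^{|w|}\psi_w(q(w))$ is constant on each fibre of $C^n(M)\to C^n(N)$.
\item[(c)] For each $\gamma$, the coordinates of frequency $\gamma$ have no common zero on $M$.
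\end{enumerate}}

Lemma \ref{ker} applies to $\chi_\gamma$ with every $\epsilon>0$. So for each $\eta>0$ there is a continuous $K$ with $|K|\leq1$ and
\begin{equation}\label{kk}
\E_{h,h'}\bigl|u_\gamma(c)\ol{u_\gamma(c')}-K(\phi c,\phi c')\bigr|\leq\eta\qquad\text{for a.e.\ }x.
\end{equation}
Let $\psi=\psi_{\gamma,H}$. Multiply inside (\ref{kk}) by $H(\phi c')$ and average over $h'$. Corollary \ref{avg} then gives a continuous $R$ with $|R|\leq1$ and
\begin{equation}\label{rr}
\E_h\bigl|\psi(x)u_\gamma(c)-R(\phi c)\bigr|\leq\eta\qquad\text{for a.e.\ }x.
\end{equation}

For (a), let $\gamma_i$ be the frequency of $\psi_i$ and take $R_i$ from (\ref{rr}). Since $\prod_iu_{\gamma_i}=1$, the product $\prod_i\psi_i(x)$ is a.e.\ within $l\eta$ of $\E_h\prod_iR_i(\phi c)$. By Corollary \ref{avg} the latter is a continuous function of $\phi(x)$. A non-strict inequality between continuous functions that holds $\nu_0$-a.e.\ holds on all of $M$. Letting $\eta\to0$ proves (a).

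For (b), identity (\ref{tri}) says that $\prod_w\cj^{|w|}u_\gamma(c_w)=1$. Take $R_w$ from (\ref{rr}). By (T1), the product
$$\prod_w\cj^{|w|}\psi_w(c(w))=\prod_w\cj^{|w|}\bigl(\psi_w(c(w))u_\gamma(c_w)\bigr)$$
is, for a.e.\ $c$, within $2^n\eta$ of $\E_{h'}\prod_w\cj^{|w|}R_w(\phi c_w)$. This average is a continuous function of $\phi c$ by Corollary \ref{avg}. We conclude as in (a).

For (c), take $\eta=1/4$. Approximate $K(q,q')$ uniformly within $1/4$ by a finite sum $\sum_j\lambda_jH_j(q)\ol{H_j'(q')}$, with $H_j$ and $H_j'$ in the countable set. Integrating against $\ol{u_\gamma(c)}u_\gamma(c')$ and using (\ref{kk}) gives
$$\Bigl|\sum_j\lambda_j\psi_{\gamma,H_j}\ol{\psi_{\gamma,H_j'}}\Bigr|\geq\frac12$$
almost everywhere, and hence on all of $M$. This proves the claim.

\medskip
We now check the bundle description. By Claim II the group $Z$ acts on $M$, and by (c) the action is free. Let $y,y'\in M$ lie over the same point of $N$. For each $\gamma$ choose a coordinate $\psi_\gamma$ of frequency $\gamma$ with $\psi_\gamma(y)\neq0$, and put $\lambda(\gamma)=\psi_\gamma(y')/\psi_\gamma(y)$. We apply (a) three times.
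\begin{itemize}
\item The product $\psi_\gamma\ol{\psi_\gamma}$ shows that $|\lambda(\gamma)|=1$.
\item The product $\psi\ol{\psi_\gamma}$ shows that $\psi(y')=\lambda(\gamma)\psi(y)$ for every coordinate $\psi$ of frequency $\gamma$.
\item The product $\psi_\gamma\psi_{\gamma'}\ol{\psi_{\gamma+\gamma'}}$ shows that $\lambda$ is a homomorphism.
\end{itemize}
By Pontryagin duality $y'=y+z$ for some $z\in Z$. Thus $M/Z=N$.

It follows that two cubes in $C^m(M)$ over the same cube of $N$ differ by a map $z:\{0,1\}^m\to Z$. By Claim I, (b) and (c), on each $n$-dimensional face we have $\gamma(\partial z)=1$ for all $\gamma$. So $z\in C^m(\D_k(Z))$. Together with Claim II, this shows that the fibres of $C^m(M)\to C^m(N)$ are exactly the orbits of $C^m(\D_k(Z))$.

Hence $M$ is a $k$-step compact nilspace. The measure $\nu_m$ is invariant and projects to the Haar measure on $C^m(N)$, so it is the Haar measure on $C^m(M)$. Finally, (\ref{coord}) and (c) show that $\Psi$ and $(\phi,\chi)$ are a.e.\ Borel functions of each other.
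\end{proof}

\subsection{The structure theorem on ultra product groups}

\begin{proof}[Proof of Theorem \ref{ult}]
We use induction on $k$. For $k=0$ take $N$ to be a point. Let $k\geq1$.

Approximate each $f_i$ within $\eta/4$ in $L^1$ by a finite linear combination of $k$-th order characters. The classes of these characters generate a subgroup $\Gamma\leq\hat\bA_k$, which is a direct sum of finitely many cyclic groups. Let $\chi_1,\dots,\chi_l$ represent generators of the summands. If the class of $\chi_j$ has finite order $d$, then $\chi_j^d$ is $\F_{k-1}$-measurable. Dividing $\chi_j$ by an $\F_{k-1}$-measurable $d$-th root of $\chi_j^d$, we may assume that $\chi_j^d=1$. In this case let $Z^{(j)}$ be the group of $d$-th roots of unity. Otherwise let $Z^{(j)}=S^1$. Then $Z=\prod_jZ^{(j)}$ is a compact abelian Lie group with dual group $\Gamma$.

The approximation to $f_i$ now has the form of a finite sum
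\begin{equation}\label{sum}
\sum_{\beta\in\mathbb{Z}^l}a_{i,\beta}\,\chi_1^{\beta_1}\cdots\chi_l^{\beta_l},
\end{equation}
where the coefficients are bounded and $\F_{k-1}$-measurable. Choose $\epsilon>0$ small in terms of $k$, $\eta$, $Z$ and these sums.

By Lemma \ref{dich}, each $\partial\chi_j$ is within $\epsilon/2$ in $L^1$ of a finite sum of products $\prod_vg_v(c(v))$, with $g_v$ bounded and $\F_{k-1}$-measurable. Apply the induction hypothesis, with a small enough error, to all these $g_v$ and all the $a_{i,\beta}$. We obtain an $\F_{k-1}$-measurable, finite dimensional, $(k-1)$-step factor $\phi:\bA\to N$ such that
$$\|a_{i,\beta}-\E(a_{i,\beta}|\phi)\|_1\leq\epsilon\qquad\text{and}\qquad\|\partial\chi_j-\rho_j\circ\phi\|_1\leq\epsilon$$
for some Borel functions $\rho_j$. By truncating we may assume that $|\rho_j|\leq1$.

Proposition \ref{desc} gives characters $\chi_j':\bA\to Z^{(j)}$ in the same classes as the $\chi_j$, such that $\|\chi_j'-\chi_j\|_1=O(\sqrt\epsilon)$ and $\partial\chi_j'$ is a function of $\phi c$. The map $\chi'=(\chi_1',\dots,\chi_l')$ satisfies the hypotheses of Proposition \ref{ext}. That proposition gives an $\F_k$-measurable, finite dimensional, $k$-step factor $\Psi$.

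In (\ref{sum}), replace $a_{i,\beta}$ by $\E(a_{i,\beta}|\phi)$ and $\chi_j$ by $\chi_j'$. If $\epsilon$ is small enough, the result is a $\Psi$-measurable function within $\eta/2$ of $f_i$. Therefore $\|f_i-\E(f_i|\Psi)\|_1\leq\eta$.
\end{proof}

\subsection{From factors to continuous morphisms}\label{s:lift}

Let $Z$ be a compact abelian Lie group. Give it a flat invariant metric, and write $|z|$ for the distance from $z$ to $0$. A small ball around $0$ is identified with a ball in the Lie algebra. In this section implied constants may depend on $k$ and $Z$.

\begin{lemma}\label{small}
Let $A$ be a compact metrizable abelian group, and let $\sigma:C^n(A)\to Z$ be a Borel function that satisfies (\ref{tri}) everywhere. If $\E|\sigma|\leq\epsilon$, where $\epsilon>0$ is small enough in terms of $k$ and $Z$, then $\sigma=\partial g$ everywhere for a Borel $g:A\to Z$ with $\E|g|=O(\epsilon)$.
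\end{lemma}

\begin{proof}
By (\ref{tri}) and (T2), $\E_{h,h'}|\sigma(c)-\sigma(c')|\leq(2^n-1)\epsilon$ for every $x$. Fix a dense sequence in $Z$, and let $g_1(x)$ be its first term with $\E_h|\sigma(x,h)-g_1(x)|\leq2^n\epsilon$. Then $g_1$ is Borel and $\E|g_1|=O(\epsilon)$.

By (\ref{tri}) and (T1), $|\sigma(c)-\partial g_1(c)|\leq4^n\epsilon$ for every $c$. So we can regard $\sigma-\partial g_1$ as a function $\tau$ with small values in the Lie algebra, and (\ref{tri}) still holds for it there. Averaging (\ref{tri}) over $h'$ gives $\tau=\partial g_2$, where $g_2(x)=\E_h\tau(x,h)$. Take $g=g_1+g_2$.
\end{proof}

\begin{proposition}\label{lift}
Let $\phi:\bA\to N$ be a nilspace factor, with $N$ finite dimensional and $k$-step. Then $\phi=\lim_\omega\phi_i$ a.e.\ for some continuous morphisms $\phi_i:A_i\to N$.
\end{proposition}

\begin{proof}
We use induction on $k$, the case $k=0$ being trivial. Let $\pi:N\to N_{k-1}$ be the projection and let $Z=Z_k$. By induction $\pi\circ\phi=\lim_\omega\phi_i'$ a.e., for continuous morphisms $\phi_i':A_i\to N_{k-1}$. Lift each $\phi_i'$ to $N$ by a Borel section of $\pi$. The ultra limit of these lifts differs from $\phi$ by a measurable map into $Z$, and this map is a.e.\ an ultra limit of Borel maps. Adding those maps to the lifts, we get Borel $\xi_i:A_i\to N$ with $\pi\circ\xi_i=\phi_i'$ and $\lim_\omega\xi_i=\phi$ a.e.

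Suppose that $q:\{0,1\}^n\to N$ is such that $\pi q$ is a cube. Put $d(q)=\partial(q-q')\in Z$, where $q'$ is any cube with $\pi q'=\pi q$. By the bundle description, $d(q)$ is well defined and vanishes exactly when $q$ is a cube. By compactness, $d$ is continuous.

Put $\sigma_i(c)=d(\xi_ic)$. This function satisfies (\ref{tri}) everywhere. Indeed, given a $2n$-cube $t$ in $A_i$, lift $\phi_i't$ to a cube $q$ in $N$ and put $z=\xi_it-q$. Then $\sigma_i(c)=\partial(z(\cdot,0))$ and $\sigma_i(c_w)=\partial(z\circ\alpha_w)$. Moreover $\lim_\omega\E|\sigma_i|=\E|d(\phi c)|=0$.

By Lemma \ref{small}, for $\omega$-almost all $i$ we have $\sigma_i=\partial g_i$, with $\lim_\omega\E|g_i|=0$. For these $i$ put $\phi_i=\xi_i-g_i$, and for the others let $\phi_i$ be constant. Then $\lim_\omega\phi_i=\phi$ a.e., and $\phi_i$ maps $n$-cubes to cubes. If $c$ is a cube of any dimension, then $\phi_ic$ differs from a cube of $N$ by a $Z$-valued map on which $\partial$ vanishes along every $n$-dimensional face. So $\phi_ic$ is a cube, and $\phi_i$ is a Borel morphism.

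It remains to prove continuity. Suppose that $x_j\to x$ in $A_i$ and $\phi_i(x_j)\to y$. Translation is continuous in measure. So along a subsequence, for a.e.\ $h\in A_i^n$ we have $\phi_i(x_j+v\cdot h)\to\phi_i(x+v\cdot h)$ for all $v\neq0$. Fix one such $h$. As $C^n(N)$ is closed, both $y$ and $\phi_i(x)$ complete these $2^n-1$ limits to a cube. Since $N$ is $k$-step, $y=\phi_i(x)$. As $N$ is compact, $\phi_i$ is continuous.
\end{proof}

\subsection{Regularization, the inverse theorem and special families}

\begin{proof}[Proof of Theorem \ref{reg}]
We may assume that $A$ is metrizable and $f$ is Borel. Indeed, the non-zero Fourier coefficients of $f$ lie in a countable subgroup of $\hat A$. So $f$ agrees a.e.\ with a Borel function on a metrizable quotient of $A$, which we can take to have values in the closure of $f(A)$. A decomposition on the quotient pulls back to $A$, and the discrepancy on a null set is put into $f_e$.

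Suppose that the theorem fails for some $k$, $\epsilon$ and $F$. For each $i$ let $f_i:A_i\to\mathbb{C}$ be a counterexample for $m_0=i$. Put
$$f=\lim_\omega f_i,\qquad f'=\E(f|\F_k),\qquad r=f-f'.$$
By Proposition \ref{char}, $\|r\|_{U_{k+1}}=0$. Lipschitz functions are dense in $L^1$ of a compact metric space. So Theorem \ref{ult} gives an $\F_k$-measurable, finite dimensional, $k$-step factor $\phi:\bA\to N$ and a Lipschitz function $g$ on $N$ with $|g|\leq1$ and $\|f'-g\circ\phi\|_1\leq\epsilon/2$. Let $m$ be an integer that bounds the complexity of $N$ and the Lipschitz constant of $g$. Take $\phi_i$ from Proposition \ref{lift}.

Put $d_i=\operatorname{diam}f_i(A_i)$. The values of $f'$ lie a.e.\ in the closed convex hull of $f(\bA)$, so $|r|\leq\lim_\omega d_i$ a.e. After truncation we can therefore write $r=\lim_\omega r_i$ a.e., with $r_i$ Borel and $|r_i|\leq d_i$. Decompose $f_i$ by
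$$f_s=g\circ\phi_i,\qquad f_r=r_i,\qquad f_e=f_i-g\circ\phi_i-r_i.$$
The ultra limits of $f_s$ and $f_e$ are $g\circ\phi$ and $f'-g\circ\phi$. Both are $\F_k$-measurable, and hence orthogonal to $r$. So along $\omega$ the quantities $\|f_r\|_{U_{k+1}}$, $(f_r,f_s)$ and $(f_r,f_e)$ tend to $0$, and $\|f_e\|_1$ tends to a limit that is at most $\epsilon/2$. Since $\phi$ is a nilspace factor, for each $j$ the image under $\phi_i$ of a random $j$-cube converges in distribution to the Haar measure on $C^j(N)$.

The number $F(\epsilon,m)>0$ does not depend on $i$. So items 1, 2 and 3 hold for $\omega$-almost all $i$, and item 4 follows from item 3 by the triangle inequality. Taking such an $i$ with $i\geq m$ gives a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{inv}]
Apply Theorem \ref{reg} with a small $\delta$ in place of $\epsilon$, and with $F\equiv\delta$. Since $|f_e|\leq4$, we have $\|f_e\|_{U_{k+1}}^{2^{k+1}}\leq4^{2^{k+1}}\delta$. Hence $\|f_s\|_{U_{k+1}}\geq\epsilon-o(1)$ as $\delta\to0$, uniformly in $f$ and $A$. Bounding $|f_s|$ by $1$ outside a two dimensional face gives
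$$\|f_s\|_{U_{k+1}}^{2^{k+1}}\leq\bigl\|\,|f_s|\,\bigr\|_{U_2}^4\leq\|f_s\|_2^4.$$
Therefore $|(f,f_s)|\geq\|f_s\|_2^2-2\delta\geq\epsilon^{2^k}/2$ when $\delta$ is small in terms of $k$ and $\epsilon$. Let $g$ be $f_s$ times a suitable constant of modulus $1$.
\end{proof}

\begin{remark}
In the proof of Theorem \ref{ult}, the dual of the $j$-th structure group of $N$ is a finitely generated subgroup of $\hat\bA_j$. Suppose that we consider only groups from a fixed family of compact metrizable abelian groups. Then the counterexamples above lie in that family. So Theorems \ref{reg} and \ref{inv} hold with the additional conclusion that the dual of the $j$-th structure group embeds in $\hat\bA_j$, for an ultra product $\bA$ of members of the family. This is the refinement for special families in \cite[Theorems 3 and 4]{Sz3}.
\end{remark}

\end{document}
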